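# Instantons, closed orbits and analytic torsion: a short proof of the Burghelea–Haller theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghelea and Haller showed that the Dirichlet series counting the instantons and the closed trajectories of the gradient of a closed one-form can be read off from the Witten Laplacian. We give a direct proof. The closed trajectories and the Mathai–Quillen term both come from one trace, which we compute in two ways. We do not use the Hutchings–Lee–Pajitnov theorem, compactified trajectory spaces, or homotopies of vector fields. The proof also removes the hypothesis of acyclicity or strong exponential growth.

## 1. Statement and background

Let $M$ be a closed connected $n$-manifold, not necessarily orientable. Let $\omega$ be a closed one-form and $X=-\operatorname{grad}_{g'}\omega$ for some metric $g'$. Write $\varphi_s$ for the flow and $\mathcal X$ for the set of rest points. We make three assumptions.

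* **Morse type.** Near each rest point $x$ there are coordinates $(u,v)\in\mathbb R^q\times\mathbb R^{n-q}$ with $\varphi_s(u,v)=(e^su,e^{-s}v)$. We write $|x|=q$. (The factor 2 in [BH04] only rescales time.)
* **Morse–Smale.** All unstable manifolds $U_x$ are transverse to all stable manifolds $S_y$.
* **Exponential growth.** The intrinsic ball of radius $r$ about $x$ in $U_x$ has volume at most $e^{Cr}$.

**The dynamical side.** Orient each $U_x$; this coorients $S_x$. An instanton is a trajectory $\alpha$ from $x$ to $y$ with $|x|=|y|+1$. Its sign $\epsilon(\alpha)$ is $+1$ if $X$ followed by the coorientation of $S_y$ orients $U_x$, and $-1$ otherwise. A closed trajectory $\theta$, possibly multiply covered, has a multiplicity $m(\theta)$ and a linearized return map $P_\theta$. It is nondegenerate if $\det(1-P_\theta)\ne0$. With $\omega(\alpha)=\int_\alpha\omega$, put
$$
N_{xy}(t)=\sum_{\alpha:x\to y}\epsilon(\alpha)e^{t\omega(\alpha)},\qquad
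Z(t)=-\sum_\theta\frac{\operatorname{sign}\det(1-P_\theta)}{m(\theta)}\,e^{t\omega(\theta)} .
$$
These are Dirichlet series: terms with equal exponents are collected before convergence is discussed.

**The spectral side.** Let $g$ be any metric, $d_t=d+t\omega\wedge$, and $\Delta_t=(d_t+d_t^*)^2$. Let $\Omega_{\rm sm}(t)$ be the span of the eigenforms with eigenvalue at most $1$. The remaining eigenvalues define, by zeta regularization,
$$\log T_{\rm la}(t)=\tfrac12\sum_q(-1)^{q+1}q\log\det\Delta^q_{t,\rm la}.$$
Let $h_x$ be the primitive of $\omega$ on $U_x$ that vanishes at $x$, and define
$$\operatorname{Int}_t:\Omega(M)\to\mathbb R^{\mathcal X},\qquad (\operatorname{Int}_ta)(x)=\int_{U_x}e^{th_x}a .$$

Let $\psi$ be the Mathai–Quillen form of $g$ on $TM\setminus M$, with values in the orientation bundle. It is pulled back from the sphere bundle, its integral over each sphere is $-1$, and $d\psi$ is the pullback of the Euler form $\mathrm{Eul}$. Put
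$$R(X)=\int_M\omega\wedge(-X)^*\psi .$$
The integrand is $O(\operatorname{dist}(\cdot,\mathcal X)^{1-n})$, so it is integrable. If $\omega=\beta+df$ and $\beta$ vanishes near $\mathcal X$, Stokes' theorem gives the formula used as a definition in [BH04]:
$$
R(X)=\int_M\beta\wedge(-X)^*\psi-\int_Mf\,\mathrm{Eul}+\sum_{x\in\mathcal X}(-1)^{|x|}f(x).\tag{1}
$$

**Theorem.** *Under the three assumptions above, the following holds for all large $t$.*

**(a)** *The series $N_{xy}(t)$ and the integrals $\operatorname{Int}_t$ converge absolutely, and $\operatorname{Int}_t:\Omega_{\rm sm}(t)\to\mathbb R^{\mathcal X}$ is an isomorphism. The preimages $E_x(t)$ of the standard basis vectors $1_x$ satisfy*
$$d_tE_y(t)=\sum_{|x|=|y|+1}N_{xy}(t)E_x(t).$$

**(b)** *Suppose also that all closed trajectories are nondegenerate. Put $V(t)=\prod_q\operatorname{Vol}\{E_x(t):|x|=q\}^{(-1)^q}$. Then $Z(t)$ converges absolutely and*
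$$Z(t)=\log T_{\rm la}(t)-\log V(t)+tR(X).$$

*In particular, these spectral functions extend holomorphically to a right half-plane.*

This contains the two main results of [BH04], Theorems 3 and 4. The sign of a closed trajectory is misprinted there, and we use the fixed point index as in [BH08]. Our form $\psi$ is that of [BZ]. The circle $\mathbb R/\mathbb Z$ with $\omega=dx$ fixes the overall signs of $Z$ and $R$: there $\log T_{\rm la}=t/2+\log(1-e^{-t})$ and $R=-1/2$.

### Previous proofs and what is new

The proof in [BH04], and in its published successor [BH08], combines four ingredients:

1. compactifications of trajectory spaces and unstable manifolds as manifolds with corners, and asymptotics of the small eigenforms [BH01];
2. the theorem of Hutchings–Lee and Pajitnov on the torsion of the Novikov complex [HuL1, HuL2, Hu, Pa], also treated by Schütz [Sc];
3. homotopies of vector fields and Euler structures;
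4. the Bismut–Zhang theorem for gradients of functions.

Those papers prove (b) under an additional hypothesis. It is either acyclicity (or a freeness condition on the cohomology) or *strong* exponential growth, meaning exponential growth of a whole homotopy from $X$ to the gradient of a function.

We keep ingredient 4 and replace ingredients 1–3 by the complete arguments below, which use only textbook topology and elliptic theory. The main new step is Section 6. It identifies the torsion with the zeta function, including the leading exponent, for any cohomology class and without acyclicity. As far as I know, (b) without the additional hypothesis is also new.

Several ideas are borrowed. The flow homotopy is due to Harvey–Lawson [HaL], and to Harvey–Minervini [HM] in Novikov theory. Our proof of it is a local version of Latschev's blow-up [La]. Hutchings and Lee [HuL1] computed a logarithmic derivative by intersecting with a diagonal and fixed the constant by integrality; they treated acyclic circle-valued maps, up to a monomial. Related traces occur in [Le, CD]. The convergence arguments for Dirichlet series follow Burghelea–Haller, and the oscillator model is Witten's [W].

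### The quoted theorem

For a finite-dimensional complex $C$, put $\det C=\bigotimes_q(\det C^q)^{(-1)^q}\cong\det H(C)$. A basis determines an element of this line up to sign. A quasi-isomorphism of based complexes therefore has a determinant. It is an alternating product of minors of the differential of the mapping cone.

The Ray–Singer norm on $\det H(\Omega(M),d_t)\cong\det\Omega_{\rm sm}(t)$ is $T_{\rm la}(t)^{-1}$ times the $L^2$ norm of $\det\Omega_{\rm sm}(t)$.

**Bismut–Zhang theorem** ([BZ, Theorems 0.2 and 2.9]). *Let $Y$ be a Morse–Smale negative gradient of a Morse function, with rest points of Morse type. For every closed $\omega$ and real $t$, the map $\operatorname{Int}^Y_t$ is a quasi-isomorphism to the twisted Morse complex. The element $\mu_Y\in\det H(\Omega(M),d_t)$ given by the standard basis satisfies*
$$\log\|\mu_Y\|_{\rm RS}=tR(Y).\tag{2}$$

This is their theorem for the trivial line bundle with connection $d+t\omega$, for which their form $\theta(F,g^F)$ is $-2t\omega$. It concerns flows with finitely many instantons and no closed trajectories. For exact $\omega$ it is equivalent to (b), so it is the base case of our theorem, as it is in [BH04].

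## 2. Stokes' theorem along the flow

Let $\Gamma\subset\mathbb R$ be the group of periods of $\omega$, and $\tilde M$ the corresponding cover. Choose $h:\tilde M\to\mathbb R$ with $dh=\omega$, so that $h(\gamma p)=h(p)+\gamma$. From now on, rest points and their stable and unstable manifolds lie in $\tilde M$. We identify $\mathcal X$ with a set of lifts.

Call a closed set *upper* if it meets every $\{h\le c\}$ in a compact set. Call it *lower* if it meets every $\{h\ge c\}$ in a compact set. An upper set and a lower set have compact intersection.

Fix $Y=-\operatorname{grad}f_0$ as in the Bismut–Zhang theorem. Write $\omega=\beta+df$, where $\beta$ vanishes near the rest points of both $X$ and $Y$. For large $C$, the form $\beta+C\,df_0$ is negative on $Y$ away from the rest points, and its primitive differs from $h$ by a bounded function. Using that primitive, the arguments of Sections 2, 3 and 5 apply to $Y$ as well as to $X$. They do not use exponential growth.

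Scale the charts so that they contain disjoint sets $\{|u|,|v|\le2\}$, and call $\{|u|,|v|\le1\}$ the *box*. Let $D_x$ be the disc $v=0$ in the box of $x$, and $\Sigma_x=\partial D_x$. Write $x\succ y$ if a chain of nonconstant trajectories leads from $x$ to $y$. By transversality this implies $|x|>|y|$.

**Lemma 1.** *(i) A trajectory segment from $p$ to $p'$ has length at most $C(1+|h(p)-h(p')|)$.*

*(ii) If $p_i\to p$, $s_i\to\infty$ and $\varphi_{s_i}p_i\to p'$, then $p\in S_x$ and $p'\in U_y$ for some $x\succeq y$.*

*Proof.* (i) Outside the boxes, $|X|\le C|dh(X)|$. A passage through a box has bounded length, and between two passages $h$ drops by a definite amount.

(ii) The forward orbit of $p$ stays in $\{h\ge h(p')\}$. By (i) it has finite length, so it converges to a rest point $x$. Thus the segments reach the box of $x$ in bounded time, with $u\to0$. If infinitely many end before leaving it, then $p'\in D_x$. Otherwise a subsequence of the exit points converges to a point of $\Sigma_x$. If the remaining times are bounded, then $p'\in U_x$. If not, repeat the argument from the exit points. The index drops at each repetition. ∎

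By (i), the forward flow of a compact set has lower closure, and its backward flow has upper closure. By (ii),
$$
\overline{U_x}\subset\bigcup_{y\preceq x}U_y,\qquad \overline{S_y}\subset\bigcup_{x\succeq y}S_x .\tag{3}
$$
So if $|x|=|y|$, then $\overline{U_x}\cap\overline{S_y}$ is empty for $x\neq y$ and is $\{x\}$ for $x=y$.

Near $x$, the set $S_x$ is the plane $u=0$, because nearby points off that plane flow below $h(x)$. Similarly $U_x$ is the plane $v=0$ there. In particular both are embedded.

Let $P$ be an oriented manifold with corners. Let $j:P\to\tilde M$ be smooth and, on each open face, transverse to all $S_y$. Put
$$\Phi(s,p)=(\varphi_sj(p),p),\qquad P_y=j^{-1}(S_y).$$
Orient $P_y$ using its coorientation, with the normal directions first.

**Lemma 2.** *Compactly supported forms on $\tilde M\times P$ are absolutely integrable over the domains below. For such a form $\eta$ of degree $\dim P$,*
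$$
\int_{[0,\infty)\times P}\Phi^*d\eta+\int_{[0,\infty)\times\partial P}\Phi^*\eta
=\sum_y\int_{U_y\times P_y}\eta-\int_{\{0\}\times P}\Phi^*\eta .
$$

*Proof.* Fix $c$. By a partition of unity, it suffices to find for each $p_0\in P$ a neighbourhood $O$ such that the lemma holds for forms supported in $\{h>c\}\times O$. If the orbit of $j(p_0)$ enters $\{h<c\}$, this is the ordinary Stokes theorem. Otherwise $j(p_0)\in S_y$ for some $y$, and we use induction on $q=|y|$.

Stokes' theorem on a finite time interval lets us replace $j$ by $\varphi_sj$. So assume that $j(p_0)$ is close to $y$. By transversality, $P$ has local coordinates $(u,w)$, with $|u|$ small and $w\in P_y$, in which $j(u,w)=(u,v(u,w))$. Cut $[0,\infty)\times P$ at the moment when the orbit leaves the box.

*Before that moment*, use the variables $r=e^{-s}\in(0,1]$ and $a=e^su$, with $|a|\le1$. Then
$$\Phi=\big((a,\ r\,v(ra,w)),\ (ra,w)\big).$$
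This extends smoothly to $r=0$, where it parametrizes $D_y\times P_y$. The ordinary Stokes theorem applies to this part.

*After that moment*, we have the flow of the exit face
$$P'=\{(r,a,w):r\ge0\text{ small},\ |a|=1\},\qquad j'(r,a,w)=(a,\ r\,v(ra,w)).$$
This face is empty if $q=0$. Where $r>0$, the map $j'$ is transverse to the stable manifolds because $j$ is. Where $r=0$, it is a submersion onto $\Sigma_y$ on each face, so it is transverse by the Morse–Smale condition.

Each point of $\Sigma_y$ flows into $\{h<c\}$ or to a rest point of smaller index. By induction, the lemma holds near the compact preimage of $p_0$ in $P'$. Hence it holds for the pullback of $\eta$ once $O$ is small.

Add the two formulas. The integrals over $P'$ cancel. The face $r=0$ of $[0,\infty)\times P'$ contributes $(U_y\setminus D_y)\times P_y$, with the same orientation as $D_y\times P_y$. For $z\ne y$, the set $P'_z$ agrees with $P_z$ up to a null set. ∎

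The lemma is local on $P$, so for nonorientable $P$ it holds for forms with values in the orientation bundle. Taking $P=\Sigma_x$ shows that $U_x$ has locally finite volume. Reversing the flow gives the same for $S_x$.

## 3. Formal series and smoothing

Let $\Lambda$ be the Novikov field of real formal series $\sum_{\gamma\in\Gamma}a_\gamma e^{\gamma t}$ with finitely many nonzero terms in each range $\gamma\ge c$. A prime denotes $d/dt$. A family *converges in $\Lambda$* if, for each $c$, its terms with $\gamma\geq c$ are eventually constant. Let $\Lambda_{\mathbb Z}$ be the subring with integer coefficients, and $\Lambda_{\rm cv}$ the subring of series that converge absolutely for large $t$.

A nonzero element of $\Lambda_{\rm cv}$ has the form $ae^{\gamma t}(1+\nu)$, where $\nu$ has only negative exponents. The sum of the absolute values of the terms of $\nu$ tends to $0$ as $t\to\infty$. It follows that $\Lambda_{\rm cv}$ is a field, that its nonzero elements do not vanish for large $t$, and that $\log(1+\nu)\in\Lambda_{\rm cv}$.

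Let $\mathcal A\subset\mathcal D$ be the smooth and the distributional forms on $\tilde M$ with upper support. Let $C_X$ be the real functions on the rest points with upper support, graded by index. These are vector spaces over $\Lambda$, with $e^{\gamma t}$ acting as $\gamma^*$. The indicator functions $e_x$, $x\in\mathcal X$, form a basis of $C_X$. Define
$$
(Ia)(x)=\int_{U_x}a,\qquad Se_x=[S_x],\qquad
\delta e_y=\sum_{|x|=|y|+1}(\Sigma_x\cdot S_y)\,e_x,\qquad
Ka=\int_0^\infty\iota_X\varphi_s^*a\,ds .
$$
Here $\int[S_x]\wedge b=\int_{S_x}b$. The intersection number $\Sigma_x\cdot S_y$ counts instantons, and it is finite by (3).

Lemmas 1 and 2 show that $I:\mathcal A\to C_X$, $S:C_X\to\mathcal D$ and $K:\mathcal A\to\mathcal D$ are well defined. Lemma 2 with $P=\Sigma_x$ and with $P=\tilde M$ gives
$$
Id=\delta I,\qquad dK+Kd=SI-1 .\tag{4}
$$

Choose a smooth function $\rho$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. On $TM$, with fibre variable $\zeta$, put
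$$\tau=d\big(\rho(|\zeta|/\varepsilon)\,\psi\big).$$
This extends smoothly across the zero section. It is closed and has fibre integral $1$, so it is a Thom form. Fibre integration along $\pi:T\tilde M\to\tilde M$ defines a smoothing chain map
$$\Theta:\mathcal D\to\mathcal A,\qquad\Theta a=\pi_*(\exp^*a\wedge\tau).$$
The submersions $\zeta\mapsto\exp(r\zeta)$, $0\le r\le1$, give a chain homotopy from $1$ to $\Theta$ on both $\mathcal A$ and $\mathcal D$. Both $\Theta$ and this homotopy move supports by at most $\varepsilon$. In particular $H(\mathcal A)=H(\mathcal D)$.

**Lemma 3.** *If $\chi\in C^\infty(\tilde M)$ is constant near the rest point $y$, then $I\Theta(\chi Se_y)\to\chi(y)e_y$ over $\Lambda$ as $\varepsilon\to0$.*

*Proof.* Consider the rest points $x$ with $|x|=|y|$ and $h(x)\le c$. By Lemma 1(i), only finitely many of their unstable manifolds come within distance $1$ of $\overline{S_y}$, and they do so in a compact set. By (3), for small $\varepsilon$ only $x=y$ contributes, and only near $y$. There $\Theta[S_y]$ is a Thom form of the plane $u=0$, so its integral over $v=0$ is $1$. ∎

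Thus $I\Theta S$ is invertible for small $\varepsilon$, and $I$ is onto. Now (4) implies $\delta^2=0$ and $dS=S\delta$.

The trajectories of $Y$ have bounded length, by Lemma 1(i) applied to $f_0$. So for $Y$ only finitely many $x$ matter in Lemma 3, and $I_Y\Theta S_Y=1$ for small $\varepsilon$. Fix one such $\varepsilon_0$ and put
$$J=\Theta_{\varepsilon_0}S_Y:C_Y\to\mathcal A .$$
By (4),
$$
I_YJ=1,\qquad JI_Y-1=dQ+Qd,\tag{5}
$$
where $Q$ is $\Theta_{\varepsilon_0}K_Y$ plus the homotopy from $1$ to $\Theta_{\varepsilon_0}$. The forms $Je_y$ have compact support, and $Q$ acts continuously on compactly supported smooth forms.

## 4. Proof of part (a)

**Convergence.** By Lemma 1(i) and exponential growth, $e^{th}$ is integrable over each $U_x$ for large $t$. Since $h_x\le0$, the maps $\operatorname{Int}_t$ are then uniformly bounded for the supremum norm.

For a compactly supported form $a$ on $\tilde M$, let $a_t$ be the form on $M$ obtained by summing $e^{-th}a$ over the fibres of the cover. Every form on $M$ arises in this way. Define $c_t\in\mathbb R^{\mathcal X}$ in the same way when $c\in C_X$ has coefficients in $\Lambda_{\rm cv}$. The element $Ia$ has such coefficients, and directly from the definitions
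$$
(da)_t=d_ta_t,\qquad(\gamma^*a)_t=e^{\gamma t}a_t,\qquad (Ia)_t=\operatorname{Int}_ta_t,\qquad(e_x)_t=e^{-th(x)}1_x .\tag{6}
$$

Choose $\kappa>0$ such that, in the chart of each $x$, we have $h-h(x)\le-4\kappa$ on $\Sigma_x$ and $h-h(x)\ge4\kappa$ on $\{u=0,\ \frac12\le|v|\le1\}$. Put $b_x=\chi(v)\,b(u)$. Here $\chi$ equals $1$ for $|v|\le\frac12$ and vanishes for $|v|\ge1$, and $b$ is a bump form of degree $|x|$ with integral $1$. By Lemma 1(i) and (3), we can take the support of $b$ so close to $0$ that:

* $h-h(x)\ge-\kappa$ on $\operatorname{supp}b_x$, and $h-h(x)\ge3\kappa$ on $\operatorname{supp}db_x$;
* $Ib_x-e_x$ is supported in $\{h>h(x)+1\}$.

Define $B_t:\mathbb R^{\mathcal X}\to\Omega(M)$ by $B_t1_x=e^{th(x)}(b_x)_t$. By the second property and absolute convergence, $\operatorname{Int}_tB_t\to1$. So the matrix of the vectors $Ib_x$ is invertible over the field $\Lambda_{\rm cv}$.

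Since $\delta Ib_x=I\,db_x$ also has convergent coefficients, the matrix of $\delta$ has entries in $\Lambda_{\rm cv}$. This says that the series $N_{xy}(t)$ converge absolutely. Write $\delta_t=(N_{xy}(t))$, so that $(\delta c)_t=\delta_tc_t$. From (4), (6) and the choice of $\kappa$,
$$\operatorname{Int}_td_t=\delta_t\operatorname{Int}_t,\qquad\delta_t=O(e^{-3\kappa t}).$$
It remains to show that $\operatorname{Int}_t$ is bijective on the subcomplex $\Omega_{\rm sm}(t)$.

**Surjectivity.** Let $\Pi_t$ be the orthogonal projection onto $\Omega_{\rm sm}(t)$. Put $H_t=d_t^*\Delta_t^{-1}(1-\Pi_t)$, so that $1-\Pi_t=d_tH_t+H_td_t$. The operator $\Delta_t^{-1}(1-\Pi_t)$ commutes with $\Delta_t$ and has $L^2$ norm at most $1$. Also $\Delta_t-\Delta_0$ has order zero and is polynomial in $t$. Elliptic estimates and Sobolev embedding therefore give $\|H_ta\|_{C^0}\le Ct^k\|a\|_{C^k}$ for some $k$.

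Up to powers of $t$, the $C^k$ norms of $B_t$ and $d_tB_t$ are $O(e^{\kappa t})$ and $O(e^{-3\kappa t})$. Hence
$$\operatorname{Int}_t(1-\Pi_t)B_t=\delta_t\operatorname{Int}_tH_tB_t+\operatorname{Int}_tH_td_tB_t\longrightarrow0 .$$
So $\operatorname{Int}_t\Pi_tB_t\to1$, which proves surjectivity.

**Dimension.** For a unit vector $a\in\Omega_{\rm sm}(t)$, the Bochner formula gives
$$\|\nabla a\|^2+t^2\big\|\,|\omega|\,a\big\|^2\le Ct .$$
Moreover $|\omega|\ge C^{-1}\operatorname{dist}(\cdot,\mathcal X)$. Rescale neighbourhoods of the rest points by $\sqrt t$, preserving $L^2$ norms. The rescaled forms have bounded first derivatives in $L^2$ and bounded second moments, and the mass outside these neighbourhoods is $O(1/t)$.

By Rellich's theorem, orthonormal $k$-tuples in $\Omega_{\rm sm}(t_i)$, with $t_i\to\infty$, have a subsequence converging in $L^2$ to an orthonormal $k$-tuple of forms on $\bigsqcup_{x\in\mathcal X}T_xM$. Since $\|(d_t+d_t^*)a\|\le1=o(\sqrt t)$, the limits are killed by the Euclidean Witten operators of the Hessians of $h$. The square of each such operator is a harmonic oscillator with one-dimensional $L^2$ kernel.

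Thus $\dim\Omega_{\rm sm}(t)\le\#\mathcal X$ for large $t$, and (a) follows. ∎

The argument works with any fixed positive spectral threshold. In particular, $1$ is not an eigenvalue for large $t$.

## 5. The comparison determinant is a unit

We compare $X$ and $Y$ through the chain map $I_XJ:C_Y\to C_X$. The next lemma will fix a constant of integration.

**Lemma 4.** *The map $I_XJ$ is a quasi-isomorphism, and its determinant $\lambda$ is a unit of $\Lambda_{\mathbb Z}$. In particular, the leading coefficient of $\lambda$ is $\pm1$.*

*Proof.* By Sard's theorem, $M$ has a smooth triangulation whose simplices are transverse to the stable manifolds of $X$ and $Y$. Consider the integral simplicial chains on $\tilde M$ with lower support, and the integral combinations of rest points with lower support. Give the latter the differential transpose to $\delta$. Both are finite free complexes over $\Lambda_{\mathbb Z}$. We claim that
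$$p_X:\sigma\longmapsto\sum_{|x|=\dim\sigma}(\sigma\cdot S_x)\,x$$
is a chain homotopy equivalence.

We use the classical filtration by stable manifolds. Let $O_c$ be the set of points whose forward orbit enters $\{h<c\}$, and put
$$F_q=O_c\cup\bigcup_{|x|\le q}S_x,\qquad F_{-1}=O_c,\quad F_n=\tilde M.$$
By Lemma 1(i) and (3), $F_q$ is open and $F_q\setminus F_{q-1}$ is a closed submanifold of it. The components of this submanifold are the cooriented cells $S_x$ with $|x|=q$ and $h(x)\ge c$.

By the Thom isomorphism, $H_*(F_q,F_{q-1})$ is free on the corresponding discs $D_x$, and coefficients are given by intersection numbers. So the cellular complex of this filtration is the complex of rest points modulo those below $c$. It computes $H_*(\tilde M,O_c)$. This equals $H_*(\tilde M,\{h<c\})$, because every compact subset of $O_c$ flows into the forward-invariant set $\{h<c\}$.

Let $T_c$ be the subcomplex of simplices contained in $\{h<c\}$. By transversality the $q$-skeleton lies in $F_q$. So the inclusion $(\tilde M,T_c)\to(\tilde M,O_c)$ induces a map of cellular complexes, and this map is the truncation of $p_X$.

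For a fixed $C$ we have $T_c\subset\{h<c\}\subset T_{c+C}$. Hence the maps on homology induce isomorphisms on $\varprojlim$ and $\varprojlim^1$ as $c\to-\infty$. By Milnor's exact sequence, the inverse limit $p_X$ is a quasi-isomorphism. The complexes are finite and free, so the claim follows.

Now dualize to cochains over $\Lambda$. Lemma 2, with $P$ a simplex, says that $p_X^*I_X$ is chain homotopic to integration over simplices. The same holds for $p_Y^*I_Y$. Therefore
$$p_X^*I_XJ\simeq p_Y^*I_YJ=p_Y^* .$$
Both $p_X^*$ and $p_Y^*$ come from homotopy equivalences over $\Lambda_{\mathbb Z}$, so their determinants are units of that ring. ∎

By (4) and (5), $I_X$ and $S$ now induce mutually inverse isomorphisms between $H(\mathcal D)$ and $H(C_X)$, and likewise for $Y$. The bases give elements $\mathbf e_X,\mathbf e_Y\in\det H(\mathcal D)$ with
$$\mathbf e_Y=\lambda\,\mathbf e_X .$$

## 6. One trace, computed twice

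Put $\tilde R(X)=R(X)-\sum_{x\in\mathcal X}(-1)^{|x|}h(x)$, and define $\tilde R(Y)$ in the same way.

**Proposition 5.** *If all closed trajectories of $X$ are nondegenerate, then $Z\in\Lambda$ and*
$$\lambda'/\lambda=Z'-\tilde R(X)+\tilde R(Y).$$

We prove this by computing a regularized trace of $\beta K$, where $\beta$ acts by exterior multiplication.

### The trace

Consider continuous $\Gamma$-equivariant operators $A$ from compactly supported smooth forms to distributional forms. Require that forms supported in a given compact set go to forms supported in a fixed upper set. Such an operator extends $\Lambda$-linearly to $\mathcal A\to\mathcal D$. Its Schwartz kernel, normalized by
$$k_A\big(a(p')\wedge b(p)\big)=\int Aa\wedge b,$$
descends to a current on $(\tilde M\times\tilde M)/\Gamma$. Here $b$ takes values in the orientation bundle.

Identify $\zeta\in T_{p'}M$ with $(p',\exp\zeta)$, so that $\tau$ becomes a closed form on $M\times M$. Its lift to $(\tilde M\times\tilde M)/\Gamma$ is a sum of compactly supported closed forms $\tau_\gamma$, one near each set $\{p'=\gamma p\}$. For $A$ of degree zero, define
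$$\operatorname{tr}_\varepsilon A=\sum_\gamma k_A(\tau_\gamma)\,e^{\gamma t}\in\Lambda .$$
We need two properties.

**(T1)** If $B$ has degree $-1$, then $\operatorname{tr}_\varepsilon(dB+Bd)=0$. Indeed, $k_{dB+Bd}(\tau_\gamma)=k_B(d\tau_\gamma)$.

**(T2)** For a current $T$ with lower support, put $\langle T,a\rangle=\sum_\gamma T((\gamma^{-1})^*a)\,e^{\gamma t}$. If $A$ is a finite sum of operators $a\mapsto\langle T,a\rangle W$ with $W\in\mathcal D$, then
$$\operatorname{tr}_\varepsilon A=\operatorname{Str}(A\Theta).$$
The right side is the ordinary supertrace of a finite-rank endomorphism of the $\Lambda$-vector space $\mathcal D$. For a single summand, both sides equal $(-1)^{\deg W}\langle T,\Theta W\rangle$, by the definition of $\Theta$.

### The geometric computation

We show that $Z\in\Lambda$ and that, as $\varepsilon\to0$,
$$
\operatorname{tr}_\varepsilon(\beta K_X)\longrightarrow Z'-\int_M\beta\wedge(-X)^*\psi\quad\text{in }\Lambda .\tag{7}
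$$
The same proof applies to $Y$, with $Z=0$.

The kernel of $K$ is integration over $\Phi(s,p)=(\varphi_sp,p)$. Since $K$ has degree $-1$, we have $k_{\beta K}(\eta)=-k_K(\beta(p)\wedge\eta)$. So the coefficient of $e^{\gamma t}$ in the trace is
$$
-\int_{[0,\infty)\times M}\beta\wedge\Phi^*\tau_\gamma .\tag{8}
$$
Fix $c$ and consider all $\gamma\ge c$. The integrands are supported in the closed set
$$
W_\varepsilon=\{(s,p):p\in\operatorname{supp}\beta,\ \operatorname{dist}(\varphi_s\tilde p,\gamma\tilde p)\le\varepsilon\text{ for some }\gamma\ge c\},
$$
where $\tilde p$ is any lift of $p$.

*Long times do not contribute.* We claim that $W_\varepsilon$ is compact for small $\varepsilon$. Otherwise there are $(s_i,p_i)\in W_{\varepsilon_i}$ with $\varepsilon_i\to0$ and $s_i\to\infty$. By Lemma 1(i), we may assume that $\tilde p_i\to\tilde p$ and $\varphi_{s_i}\tilde p_i\to\gamma\tilde p$ for a fixed $\gamma$. Lemma 1(ii) gives $\tilde p\in S_x\cap U_{\gamma^{-1}y}$ with $|x|\ge|y|$. But $p\in\operatorname{supp}\beta$ is not a rest point, so transversality forces $|y|>|x|$. This is a contradiction.

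Hence the sets $W_\varepsilon$ shrink to the compact set $W_0$. Near $W_0$ we have $\Phi^*\tau=\sigma^*\tau$, where
$$\sigma(s,p)=\exp_{\varphi_sp}^{-1}(p)\in TM .$$
The points of $W_0$ lie at $s=0$ or on circles $\{\text{period}\}\times\{\text{orbit}\}$. There is one circle for each closed trajectory $\theta$ with $\omega(\theta)\ge c$. Each circle meets $W_0$, because $\int_\theta\beta=\omega(\theta)\ne0$.

*Short times.* The map $\sigma/s$ extends smoothly to $s=0$, with value $-X$. Choose $s_0$ so that it does not vanish on $[0,s_0]\times\operatorname{supp}\beta$. On that set
$$\sigma^*\tau=d\big(\rho(|\sigma|/\varepsilon)\,(\sigma/s)^*\psi\big).$$
For small $\varepsilon$, the cutoff vanishes at $s=s_0$. By Stokes' theorem, this region contributes exactly $-\int_M\beta\wedge(-X)^*\psi$ to (8), with $\gamma=0$.

*Closed trajectories.* Near the circle of $\theta$, use coordinates $(s,\ell,z)$, where $\ell$ is time along the orbit and $z$ is transverse to it. The derivative of $\sigma$ in $(s,z)$ is block triangular, with diagonal blocks $-1$ and $1-P_\theta$. So $\sigma$ vanishes transversally along the circle. The circles are therefore isolated, and hence finite in number. This proves $Z\in\Lambda$.

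For small $\varepsilon$, the form $\sigma^*\tau$ is, up to sign, a Thom form in a tube about the circle. Since $\beta$ is closed and $d\ell\wedge(-ds)=ds\wedge d\ell$, the integral of $\beta\wedge\sigma^*\tau$ over the tube is
$$\operatorname{sign}\det(1-P_\theta)\int_{\text{circle}}\beta=\operatorname{sign}\det(1-P_\theta)\,\frac{\omega(\theta)}{m(\theta)} .$$
It occurs in (8) with $\gamma=\omega(\theta)$. These terms sum to the part of $Z'$ with exponents at least $c$, which proves (7).

### The algebraic computation

Write $S^X,S^Y$ for the maps $S$ of the two vector fields. Put
$$K=K_X-K_Y,\qquad P=S^XI_X-S^YI_Y,\qquad F=KJI_Y-PQ .$$
By (4), $dK+Kd=P$. By (5),
$$F-K=KQd-dKQ.$$
Thus $dF+Fd=P$ as well. Since $\beta$ anticommutes with $d$, we have $\beta(F-K)=dB+Bd$ with $B=\beta KQ$. The operator $\beta F$ has the finite-rank form required in (T2). Hence
$$
\operatorname{tr}_\varepsilon(\beta K)=\operatorname{Str}(\beta F\Theta).\tag{9}
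$$

A *connection* on a graded $\Lambda$-vector space is an additive map $\nabla$ of degree zero with $\nabla(aW)=a\nabla W+a'W$ for $a\in\Lambda$. The space $\mathcal D$ has a connection $\nabla$ that commutes with $d$. To construct it, choose a homogeneous $\Lambda$-basis that $d$ maps to basis vectors or to zero, and differentiate coefficients. No continuity is needed. This $\nabla$ induces connections on $H(\mathcal D)$ and on $\det H(\mathcal D)$.

Multiplication by $f-h$ is also a connection, because $h\,\gamma^*W=\gamma^*((h-\gamma)W)$. The difference
$$L=\nabla+h-f$$
is therefore $\Lambda$-linear, and $dL-Ld=\beta$. Graded cyclicity of the supertrace gives
$$\operatorname{Str}(\beta F\Theta)=-\operatorname{Str}\big(L(Fd+dF)\Theta\big)=-\operatorname{Str}(LP\Theta).$$
Together with (9), this says
$$
\operatorname{tr}_\varepsilon(\beta K_X)+\operatorname{Str}(I_X\Theta LS^X)
=\operatorname{tr}_\varepsilon(\beta K_Y)+\operatorname{Str}(I_Y\Theta LS^Y).\tag{10}
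$$

We evaluate $\operatorname{Str}(I\Theta LS)$ in the basis $e_x$. By Lemma 3, the contribution of $h-f$ tends to $\sum_x(-1)^{|x|}(h-f)(x)$.

For the contribution of $\nabla$, put $G=I\Theta S$. Then $G^{-1}I\Theta$ is a chain map and a left inverse of $S$. So $G^{-1}I\Theta\nabla S$ is a connection on $C_X$ that commutes with $\delta$ and induces $\nabla$ on cohomology. It preserves cocycles and coboundaries, so it is compatible with $\det C_X\cong\det H(\mathcal D)$. The alternating sum of its diagonal entries is therefore $\nabla\mathbf e_X/\mathbf e_X$.

The factor $G^{-1}$ can be dropped in the limit. Indeed, $G\to1$ by Lemma 3. The exponents in $I\Theta\nabla Se_x$ are bounded above uniformly in $\varepsilon$, because $\nabla Se_x$ has a fixed upper support. We obtain
$$
\operatorname{Str}(I_X\Theta LS^X)\longrightarrow\frac{\nabla\mathbf e_X}{\mathbf e_X}+\sum_{x\in\mathcal X}(-1)^{|x|}(h-f)(x),\tag{11}
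$$
and likewise for $Y$.

Let $\varepsilon\to0$ in (10), and use (7), (11) and (1). The terms $\int f\,\mathrm{Eul}$ cancel, leaving
$$Z'-\tilde R(X)+\frac{\nabla\mathbf e_X}{\mathbf e_X}=-\tilde R(Y)+\frac{\nabla\mathbf e_Y}{\mathbf e_Y}.$$
Since $\mathbf e_Y=\lambda\mathbf e_X$, Proposition 5 follows. ∎

## 7. Proof of part (b)

The forms $Je_y$ have compact support. So by Section 4, the mapping cone of $I_XJ$ is defined over the field $\Lambda_{\rm cv}$, and $\lambda\in\Lambda_{\rm cv}$. By Lemma 4,
$$\lambda=\pm e^{\gamma t}(1+\nu),$$
where $\nu\in\Lambda_{\rm cv}$ has only negative exponents. The series $Z$ also has only negative exponents. Comparing terms in Proposition 5 gives
$$\gamma=\tilde R(Y)-\tilde R(X),\qquad Z=\log(1+\nu).$$
Thus $Z$ converges absolutely for large $t$, and then
$$
\log|\lambda(t)|=Z(t)+t\tilde R(Y)-t\tilde R(X).\tag{12}
$$

Now evaluate the complexes at $t$. The identities (6) hold for $Y$ too. They show that $J_t:(e_y)_t\mapsto(Je_y)_t$ is a chain map and a right inverse of the quasi-isomorphism $\operatorname{Int}_t^Y$. They also show that, in the bases $(e_y)_t$ and $(e_x)_t$, the matrix of $\operatorname{Int}^X_tJ_t$ is that of $I_XJ$ evaluated at $t$.

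The finitely many nonzero minors of the mapping cone stay nonzero for large $t$. So $\operatorname{Int}_t^XJ_t$ is a quasi-isomorphism with determinant $\lambda(t)$. The two bases therefore define elements of $\det H(\Omega(M),d_t)$ with
$$\mathbf e_Y(t)=\lambda(t)\,\mathbf e_X(t).$$

Recall that $(e_x)_t=e^{-th(x)}1_x$. The Bismut–Zhang formula (2) gives
$$\log\|\mathbf e_Y(t)\|_{\rm RS}=t\tilde R(Y).$$
Part (a) and the definition of the Ray–Singer norm give
$$\log\|\mathbf e_X(t)\|_{\rm RS}=\log V(t)-\log T_{\rm la}(t)-t\sum_{x\in\mathcal X}(-1)^{|x|}h(x).$$
Subtracting these and using (12), we obtain
$$Z(t)=\log T_{\rm la}(t)-\log V(t)+tR(X).\qquad∎$$
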